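\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Bilinear Strichartz and Morawetz estimates from the mass flux]
{Bilinear Strichartz and Morawetz Estimates with Potentials\\ from the Mass Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the linear Morawetz estimates and the bilinear Strichartz
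estimates of Wilson and Yu for Schr\"odinger operators with critical potentials in
dimensions $d\ge3$. Both rest on one lemma about the flux of mass through a hyperplane.
The argument also removes the losses at the time exponent $p=2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History and Motivation}
Two free Schr\"odinger waves of very different frequencies overlap only briefly. Bourgain's
bilinear estimate \cite{Bour98} makes this quantitative. On $\R^d$ it reads
\[
\norm{P_Ne^{it\Delta}f\,P_Le^{it\Delta}g}_{L^2_{t,x}}\lesssim C(N,L)\norm f_2\norm g_2,
\qquad C(N,L):=\frac{\min\{N,L\}^{\frac{d-1}2}}{\max\{N,L\}^{\frac12}} .
\]
Planchon and Vega \cite{PV09} and Tao \cite{Tao} gave proofs in physical space. For
$H=-\Delta+V$, Camps \cite{Cam22} treated short-range potentials, and Deng, Song and Zhang
\cite{DSZ26} treated $V=a|x|^{-2}$ with $a\geq0$ and $d=3$.

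Wilson and Yu \cite{WY26} consider, for $d\ge3$ and $\kappa,\delta>0$, the
\emph{$(\kappa,\delta)$ potentials}. These are the real $V\in C^1(\R^d\setminus\{0\})$ with
\[
|V|\le\kappa|x|^{-2},\qquad (\tfrac d2-1)^2+|x|^2V\ge\delta,\qquad
(\tfrac d2-1)^2-|x|^2\partial_{|x|}(|x|V)\ge\delta .
\]
Their two principal results are a family of Morawetz estimates and the transfer of free
bilinear estimates to $e^{-itH}$ \cite[Theorems 1.1 and 1.2]{WY26}. The first is proved with
heat and Riesz kernel bounds, local Hardy and Bernstein inequalities, and a virial
identity. The second is proved with Duhamel's formula and the Christ--Kiselev lemma.
That argument is short for $p>2$, but the lemma fails at $p=2$. Its
substitutes there take up much of \cite{WY26} and lose a small power of $N/L$.

\subsection{Goal and Scope of the Current Work}
We prove both principal results, and the other five theorems in the introduction of
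\cite{WY26}, from Lemma~\ref{lem flux} below. It says that a wave with frequencies in a half-space
carries mass across a hyperplane in one direction, so its trace there is controlled by its
mass. A source $F$ costs only $\norm{uF}_{L^1_{t,x}}$. Thus no time integral has to be
truncated, and $p=2$ presents no obstacle. Applied to $u$, the lemma gives the Morawetz
estimates for $s<0$, while $s>0$ takes one integration by parts. Applied to $u(t,x)v(t,y)$, it
gives the bilinear $L^2_{t,x}$ estimate, and H\"older's inequality gives the other exponents.

Apart from textbook facts, we quote only the weighted estimate of Burq, Planchon, Stalker and
Tahvildar-Zadeh \cite{BPST2} and the endpoint estimate of Keel and Tao \cite{KT98}. Both are
also inputs of \cite{WY26}. We use no result of \cite{WY26}, and neither the Christ--Kiselev lemma
nor the free bilinear estimate.

The mechanism is not new. Obtaining local smoothing from a conservation law on a half-space,
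and bilinear estimates by doubling the variables, goes back to \cite{PV09,Tao}. Ifrim and Tataru
\cite{IT24} use such density-flux identities for forced equations. Local smoothing with
endpoint sources is due to Ionescu and Kenig \cite{IK05}, and Mizutani \cite{Miz18} applied it to
critical potentials. Candy, Herr and Nakanishi \cite{CHN21} proved other bilinear estimates
with endpoint sources. In Section~\ref{sec mor}, the orthogonality in time comes from Kato's
theory of smooth operators and the weighted identity is Agmon's \cite{Agm82}. The idea in
Section~\ref{sec data} of using $V\ge0$ to bound the slower wave by a local average is taken from
\cite{DSZ26}. Our contribution is to combine these ideas into a short proof without losses.

\subsection{Main results}
Throughout, $d\ge3$, $V$ is a $(\kappa,\delta)$ potential, $H$ is the Friedrichs extension of
$-\Delta+V$, $f,g\in L^2(\R^d)$, and $N,L$ are dyadic. We put $2^*=\frac{2d}{d-2}$ and
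$2_*=\frac{2d}{d+2}$.

\begin{theorem}\label{thm mor}
If $-\frac12<s<\sqrt\delta$, then
$\norm{|x|^{-1-s}e^{-itH}f}_{L^2_{t,x}}\le c(d,s,\kappa,\delta)\norm{H^{s/2}f}_2$.
\end{theorem}

This contains \cite[Theorem 1.1]{WY26}, whose range is
$-\frac12<s<\min\{\sqrt\delta,\frac d2-1\}$. For $V=a|x|^{-2}$ it is the range found in
\cite{BPST1}.

\medskip\noindent\underline{Type 1: Projections after the flow}

\begin{theorem}\label{thm transfer}
Let $2\le p\le\infty$ and $\frac1p+\frac1q\le1$. Let $C_{p,q}(N,L)$ be the best constant in
\[
\norm{P_Ne^{it\Delta}f\,P_Le^{it\Delta}g}_{L^p_tL^q_x}\le C_{p,q}(N,L)\norm f_2\norm g_2 .
\]
Then, with $c=c(d,\kappa,\delta)$,
\[
\norm{P_Ne^{-itH}f\,P_Le^{-itH}g}_{L^p_tL^q_x}\le c\,C_{p,q}(N,L)\norm f_2\norm g_2 .
\]
\end{theorem}

For $p>2$ this is \cite[Theorem 1.2]{WY26}, with a constant that is now independent of $p$. For $p=2$ the
bound there is $C_{2,q}+cC_{p_1,q_1}^{1-\varepsilon}$, where $\frac12=\frac\varepsilon
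r+\frac{1-\varepsilon}{p_1}$, $\frac1q=\frac\varepsilon r+\frac{1-\varepsilon}{q_1}$ and
$r=\frac{d+2}d$. Ours implies it, since H\"older's inequality and the free
$L^{2r}_{t,x}$ Strichartz estimate give
$C_{2,q}\le C_{r,r}^\varepsilon C_{p_1,q_1}^{1-\varepsilon}\lesssim C_{p_1,q_1}^{1-\varepsilon}$.

\medskip\noindent\underline{Type 2: Projections before the flow}

\begin{theorem}\label{thm data}
Suppose also that $V\ge0$ is smooth away from $0$ and that
$|\partial^\alpha V|\le A|x|^{-2-|\alpha|}$ for $|\alpha|\le2d$. Then
\[
\norm{e^{-itH}P_Nf\,e^{-itH}P_Lg}_{L^2_{t,x}}\le c(d,\kappa,\delta,A)\,C(N,L)\norm{P_Nf}_2\norm{P_Lg}_2 .
\]
\end{theorem}

The potentials $\inner x^{-\eta}$, $\eta\ge2$, satisfy these hypotheses uniformly in $\eta$
(Remark~\ref{rem eta}). So \cite[Theorems 1.4 and 1.5]{WY26} hold with only the first term of
each bound.

\medskip\noindent\underline{Commutator Type}

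\begin{theorem}\label{thm comm}
Suppose that $|V|\le A\inner x^{-2}$, and put $b_N(f)=\inner N^{-1/2}\norm f_{H^{-1/2}}$. Then
\begin{multline*}
\norm{P_Ne^{-itH}f\,P_Le^{-itH}g-P_Ne^{it\Delta}f\,P_Le^{it\Delta}g}_{L^2_{t,x}}\\
\le c(d,\kappa,\delta,A)\,C(N,L)\big(\norm{P_Nf}_2\,b_L(g)+b_N(f)\norm{P_Lg}_2+b_N(f)\,b_L(g)\big).
\end{multline*}
\end{theorem}

Adding the free term gives \cite[Theorems 1.3 and 1.6]{WY26} with $\varepsilon=0$
(Remark~\ref{rem comm}). Behind all the bilinear results is the following estimate. It is the
endpoint Christ--Kiselev theorem \cite[Theorem 1.7]{WY26}, again with $\varepsilon=0$.

\begin{theorem}\label{thm end}
Let $u=e^{it\Delta}f+\int_{-\infty}^te^{i(t-s)\Delta}F(s)\,ds$ and
$v=e^{it\Delta}g+\int_{-\infty}^te^{i(t-s)\Delta}G(s)\,ds$. Then
\[
\norm{P_Nu\,P_Lv}_{L^2_{t,x}}\le c(d)\,C(N,L)\big(\norm f_2+\norm F_{L^2_tL^{2_*,2}_x}\big)
\big(\norm g_2+\norm G_{L^2_tL^{2_*,2}_x}\big).
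\]
\end{theorem}

\subsection{Organization of the Paper}
Section~\ref{sec prelim} contains the flux lemma. Theorem~\ref{thm mor} is proved in
Section~\ref{sec mor}. Theorems~\ref{thm end} and \ref{thm transfer} are proved in
Sections~\ref{sec end} and \ref{sec transfer}, which do not depend on Section~\ref{sec mor}. The last two
sections prove Theorems~\ref{thm data} and \ref{thm comm} and are not needed for the two principal results.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation}
Implicit constants depend only on the parameters listed in the theorem being proved. Write
$S=i\partial_t+\Delta$. Fix a smooth $\phi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Let $\psi=\phi-\phi(2\,\cdot)$, $P_{\le N}=\phi(|\nabla|/N)$,
$P_{>N}=1-P_{\le N}$ and $P_N=\psi(|\nabla|/N)$.

Every $\xi$ satisfies $\xi\cdot e\ge|\xi|/\sqrt d$ for some $e\in\{\pm e_1,\dots,\pm e_d\}$. A smooth
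partition of unity on the sphere therefore gives a dyadic constant $c_0=c_0(d)<1$ and a splitting
\[
P_N=\sum_eP_{N,e},\qquad\text{where the symbol of $P_{N,e}$ is supported in }\{\xi\cdot e\ge4c_0N\}.
\]
The kernels of $P_{\le N}$, $P_N$ and $P_{N,e}$ are $L^1$-normalized dilates of fixed Schwartz functions.

\subsection{Known Estimates}
The form $Q(h)=\int|\nabla h|^2+V|h|^2$ of $H$ has domain $H^1$. Hardy's inequality
$\norm{\nabla h}_2\ge(\frac d2-1)\norm{h/|x|}_2$ and the first two conditions on $V$ give
\begin{equation}\label{hardy}
Q(h)\ge\delta\norm{h/|x|}_2^2,\qquad Q(h)\sim\norm{\nabla h}_2^2 .
\end{equation}
In particular, the projections $E_\lambda=\mathbf 1_{[\lambda,2\lambda)}(\sqrt H)$, $\lambda$ dyadic, sum
to the identity.

\begin{proposition}[{\cite[Section 3.1.1]{BPST2}}]
For every $(\kappa,\delta)$ potential,
\begin{equation}\label{kato}
\norm{|x|^{-1}e^{-itH}f}_{L^2_{t,x}}\lesssim_\delta\norm f_2 .
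\end{equation}
\end{proposition}

Let $X$ be the space of $u\in C(\R;L^2)$ for which
$\norm u_X:=\norm{u(0)}_2+\norm{Su}_{L^2_tL^{2_*,2}_x}$ is finite.

\begin{proposition}[{\cite[Theorem 10.1]{KT98}}]
For $u\in X$ and $t_0\in\R$,
\begin{equation}\label{KT}
\norm u_{L^\infty_tL^2_x}+\norm u_{L^2_tL^{2^*,2}_x}\lesssim\norm{u(t_0)}_2+\norm{Su}_{L^2_tL_x^{2_*,2}} .
\end{equation}
\end{proposition}

The Lorentz spaces satisfy $L^{2^*,2}\subset L^{2^*}$, $L^{2_*}\subset L^{2_*,2}$ and
$\norm h_{L^{2_*,2}}\lesssim\norm{|x|h}_2$, the last because $|x|^{-1}\in L^{d,\infty}$. Since
$u=e^{-itH}f$ solves $Su=Vu$, \eqref{kato} gives
\begin{equation}\label{inX}
\norm{e^{-itH}f}_X\lesssim\norm f_2 .
\end{equation}

We also need Bernstein's classical inequality \cite[Chapter 11]{Boas}: if $W$ is bounded on $\R$ and
has spectrum in $[-\sigma,\sigma]$, then $\sup|W'|\le\sigma\sup|W|$. Taking inner products extends it
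to functions with values in a Hilbert space.

\subsection{The Flux Lemma}
Call a function $w$ on $\R\times\R^n$ \emph{regular} if $w\in C(\R;L^2)$, $Sw\in L^1_{\rm loc}(\R;L^2)$,
and the spatial frequencies of $w$ lie in a fixed bounded set. Then $w$ is locally absolutely continuous with
values in every $H^k$, which justifies the computation below. Put
\[
[w]^2=\norm w_{L^\infty_tL^2}^2+\norm{w\,Sw}_{L^1(\R\times\R^n)} .
\]
Let $u\in X$ and let $P$ be $P_{\le N}$ or $P_{N,e}$. Then $Pu$ is regular, because $P$ maps $L^{2_*,2}$ to $L^2$
with norm $O(N)$. By \eqref{KT} and H\"older's inequality,
\begin{equation}\label{bracket}
[Pu]\lesssim\norm{Pu}_X\lesssim\norm u_X .
\end{equation}

\begin{lemma}\label{lem flux}
Let $w$ be regular, with frequencies in $\{\zeta\cdot\omega\ge\alpha\}$ for some
$\omega\in\R^n\setminus\{0\}$ and $\alpha>0$. Then for every $h\ge0$ on $\R$,
\[
\iint h(z\cdot\omega)|w(t,z)|^2\,dz\,dt\le\alpha^{-1}\norm h_{L^1(\R)}[w]^2 .
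\]
\end{lemma}

\begin{proof}
The claim is unchanged when $(\omega,\alpha,h)$ is replaced by $(c\omega,c\alpha,h(\cdot/c))$ with
$c>0$. After a rotation we may thus take $\omega=e_1$. Fix $T$ and let
$W(a)=w|_{z_1=a}\in L^2([-T,T]\times\R^{n-1})$. The function $W$ has spectrum in some interval
$[\alpha,\alpha+2\sigma]$ and is square integrable, so $m=\sup_a\norm{W(a)}$ is finite. Integrating
\begin{equation}\label{mass}
\partial_t|w|^2=-2\operatorname{div}\Im(\bar w\nabla w)+2\Im(\bar w\,Sw)
\end{equation}
over $\{|t|\le T,\ z_1>a\}$ gives $\Im\inner{W'(a),W(a)}\le[w]^2$. Bernstein's inequality, applied to
$e^{-i(\alpha+\sigma)a}W(a)$, gives $\norm{W'(a)-i(\alpha+\sigma)W(a)}\le\sigma m$. Hence
\[
(\alpha+\sigma)\norm{W(a)}^2-\sigma m^2\le[w]^2 .
\]
The supremum over $a$ yields $\alpha m^2\le[w]^2$. Now integrate $h(a)\norm{W(a)}^2\le h(a)m^2$ in $a$
and let $T\to\infty$.
\end{proof}

\section{Linear Morawetz Estimates}\label{sec mor}

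The function $u_\lambda=e^{-itH}E_\lambda f$ has time frequencies $\tau$ with
$-\tau\in[\lambda^2,4\lambda^2]$. By \eqref{kato}, $u=e^{-itH}f$ is the sum of the $u_\lambda$ in
$L^2(|x|^{-2}dx\,dt)$. Plancherel's theorem in $t$ therefore gives
\begin{equation}\label{orth}
\int|u(t,x)|^2\,dt=\sum_\lambda\int|u_\lambda(t,x)|^2\,dt\qquad\text{for a.e. }x .
\end{equation}

\begin{lemma}\label{lem local}
If $f=E_\lambda f$, $u=e^{-itH}f$ and $R\ge\lambda^{-1}$, then
\[
\norm{P_{\le\lambda/4}u}_{L^2_{t,x}}\lesssim\lambda^{-1}\norm f_2,\qquad
\norm u_{L^2(\R\times\{|x|\le R\})}\lesssim(R/\lambda)^{1/2}\norm f_2 .
\]
\end{lemma}

\begin{proof}
On the spacetime Fourier support of $P_{\le\lambda/4}u$, the symbol $-\tau-|\xi|^2$ of $S$ is at least
$\frac34\lambda^2$. By Plancherel's theorem and \eqref{inX},
\[
\norm{P_{\le\lambda/4}u}_{L^2_{t,x}}\lesssim\lambda^{-2}\norm{P_{\le\lambda/4}Su}_{L^2_{t,x}}
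\lesssim\lambda^{-1}\norm u_X\lesssim\lambda^{-1}\norm f_2 .
\]
Lemma~\ref{lem flux} with $h=\mathbf 1_{[-R,R]}$, together with \eqref{inX} and \eqref{bracket}, bounds
$P_{N,e}u$ in $L^2(\R\times\{|x|\le R\})$ by $O((R/N)^{1/2}\norm f_2)$. Sum over $e$ and
$N\ge\lambda/2$, and add the first bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm mor}]
By \eqref{orth} we may assume that $f=E_\lambda f$. The class of $(\kappa,\delta)$ potentials is invariant
under $V\mapsto\lambda^{-2}V(\cdot/\lambda)$, so we may take $\lambda=1$ and $\norm f_2=1$. In this proof,
unmarked norms are those of $L^2_{t,x}$. Let $u=e^{-itH}f$ and $B=\norm{u/|x|}$. Then $B\lesssim1$ by \eqref{kato}.

If $-\frac12<s\le0$, Lemma~\ref{lem local} gives
\[
\norm{|x|^{-1-s}u}^2\lesssim B^2+\sum_{R\ge1\text{ dyadic}}R^{-2-2s}\,R\lesssim1 .
\]

Now let $0<s<\sqrt\delta$. For $0<\epsilon<1$ put $\rho=(\max\{|x|,\epsilon\}^{-s}-1)_+$ and
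$D=\norm{\rho u/|x|}$, which is finite. The function $\rho$ is Lipschitz and supported in the unit ball. For every
$\theta>0$,
\[
|\nabla\rho|\le\frac{s(\rho+1)}{|x|},\qquad\rho\le\frac{\theta\rho+\theta^{-s}}{|x|},
\]
the second by treating $|x|\le\theta$ and $|x|>\theta$ separately. At each time, the product rule gives
\[
Q(\rho u)=\norm{u\nabla\rho}_2^2+\Re\inner{\rho Hu,\rho u}.
\]
Here $\rho Hu=i\partial_t(\rho u)$, and $\rho u\in L^2_{t,x}$ has time frequencies $|\tau|\le4$. Integrating
in $t$ and using \eqref{hardy}, we get $\delta D^2\le\norm{u\nabla\rho}^2+4\norm{\rho u}^2$. Therefore
\[
\sqrt\delta\,D\le s(D+B)+2(\theta D+\theta^{-s}B).
\]
Choosing $\theta$ with $s+2\theta<\sqrt\delta$ gives $D\lesssim B$, uniformly in $\epsilon$. As
$\epsilon\downarrow0$, $\rho+1$ increases to $\max\{|x|^{-s},1\}$, and monotone convergence finishes the proof.
\end{proof}

\section{Endpoint Bilinear Estimates}\label{sec end}

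Let $k_L(x)=L^d\inner{Lx}^{-d-1}$ and
\[
I_L(u,v)=\Big(\iiint|u(t,x)|^2k_L(x-y)|v(t,y)|^2\,dx\,dy\,dt\Big)^{1/2}.
\]
This is a seminorm in each argument. For $u\in X$ put
$\M_N(u)=\norm{P_Nu}_{L^2_tL^{2^*}_x}+\sum_e[P_{N,e}u]$. By \eqref{KT} and \eqref{bracket},
$\M_N(u)\lesssim\norm u_X$.

\begin{lemma}\label{lem I}
Let $u\in X$.
\begin{enumerate}
\item[(a)] For every $v$, $I_L(P_Nu,v)\lesssim L^{\frac{d-2}2}\M_N(u)\norm v_{L^\infty_tL^2_x}$.
\item[(b)] If $v$ is regular with frequencies in $\{|\eta|\le2c_0N\}$, then
$I_L(P_Nu,v)\lesssim L^{\frac{d-1}2}N^{-\frac12}\M_N(u)[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from H\"older's and Young's inequalities, since $\norm{k_L}_{d/2}\sim L^{d-2}$.

For (b), let $w(t,x,y)=P_{N,e}u(t,x)\,v(t,y)$, a regular function on $\R\times\R^{2d}$. We have
$Sw=SP_{N,e}u\otimes v+P_{N,e}u\otimes Sv$, so $[w]\le[P_{N,e}u]\,[v]$. The frequencies $(\xi,\eta)$ of $w$
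satisfy $(\xi-\eta)\cdot e\ge2c_0N$. Moreover, $k_L(x-y)\le h((x-y)\cdot e)$ for
$h(a)=L^d\inner{La}^{-2}$, and $\norm h_1=\pi L^{d-1}$. Apply Lemma~\ref{lem flux} with $\omega=(e,-e)$, take
square roots, and sum over $e$.
\end{proof}

\begin{proposition}\label{prop bil}
For $u,v\in X$,
\[
\norm{P_Nu\,P_Lv}_{L^2_{t,x}}\lesssim C(N,L)\M_N(u)\M_L(v)\lesssim C(N,L)\norm u_X\norm v_X .
\]
\end{proposition}

\begin{proof}
By symmetry let $L\le N$. Put $v_e=P_{L,e}v$. We have $v_e=P_{\le2L}v_e$, and the kernel of $P_{\le2L}$ is $O(k_L)$.
By Cauchy--Schwarz, $|v_e|^2\lesssim k_L*|v_e|^2$, and so
$\norm{P_Nu\,v_e}_{L^2_{t,x}}\lesssim I_L(P_Nu,v_e)$. Use Lemma~\ref{lem I}(b) if $L\le c_0N$, and
Lemma~\ref{lem I}(a) otherwise. Then sum over $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm end}]
We have $Su=iF$. The dual of \eqref{KT} for free solutions gives
$\norm{u(0)}_2\lesssim\norm f_2+\norm F_{L^2_tL^{2_*,2}_x}$. The same holds for $v$, and
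Proposition~\ref{prop bil} applies.
\end{proof}

\section{Bilinear Frequency-Interaction Estimates}\label{sec transfer}

We interpolate from Proposition~\ref{prop bil} and check that the result cannot be improved for
free waves.

\begin{proof}[Proof of Theorem~\ref{thm transfer}]
Let $L\le N$ and $\norm f_2=\norm g_2=1$. Put $u=e^{-itH}f$, $v=e^{-itH}g$ and $\gamma=\frac d2-\frac dq$. Define
\[
\Gamma_{p,q}=
\begin{cases}
L^{\gamma}(NL)^{-1/p},&\gamma\le0,\\
(NL)^{\gamma/2-1/p},&0\le\gamma\le2/p,\\
N^{\gamma-2/p},&\gamma\ge2/p .
\end{cases}
\]
We show that $\norm{P_Nu\,P_Lv}_{L^p_tL^q_x}\lesssim L^{d/2}\Gamma_{p,q}\lesssim C_{p,q}(N,L)$.

\emph{The first inequality.} In the coordinates $(\frac1p,\frac1q)$, the three cases are two triangles and a
quadrilateral. Their vertices are as follows.
\[
\begin{array}{c|cccccc}
(p,q)&(\infty,1)&(2,2)&(\infty,2)&(2,2^*)&(\infty,\infty)&(2,\infty)\\\hline
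\Gamma_{p,q}&L^{-d/2}&(NL)^{-1/2}&1&1&N^{d/2}&N^{d/2-1}
\end{array}
\]
At $(\infty,1)$ the inequality is Cauchy--Schwarz. At $(2,2)$ it is Proposition~\ref{prop bil} with
\eqref{inX}. At the other four points, use $\norm{P_Lv}_{L^\infty_{t,x}}\lesssim L^{d/2}$ and
$\norm{P_Nu}_{L^p_tL^q_x}\lesssim\Gamma_{p,q}$. The latter follows from \eqref{KT}, \eqref{inX} and the bound
$\norm{P_Nh}_\infty\lesssim N^{d/r}\norm h_r$. On each polygon $\log\Gamma_{p,q}$ is affine in
$(\frac1p,\frac1q)$, so H\"older's inequality extends the bound from the vertices to the polygon.

\emph{The second inequality.} Since $\psi(1)=1$, there is $c\in(0,\frac1{10})$ with $\psi\ge\frac12$ on
$[1-c,1+c]$. Let $L\le M\le N$. Choose new data $f,g$ with $\norm f_2\lesssim M^{d/2}$ and
$\norm g_2\lesssim L^{d/2}$ such that $\widehat{P_Nf}$ and $\widehat{P_Lg}$ are the indicator functions of the
balls $B(Ne_1,cM)$ and $B(Le_1,cL)$. Consider the tube
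\[
|t|\le T:=\min\{M^{-2},(NL)^{-1}\},\qquad|x-2tNe_1|\le M^{-1}.
\]
On it we also have $|x-2tLe_1|\le3L^{-1}$ and $|t|\le L^{-2}$. So on each ball the phase
$x\cdot\xi-t|\xi|^2$ is within $3c+c^2<1$ of its value at the center. Hence
$|P_Ne^{it\Delta}f\,P_Le^{it\Delta}g|\gtrsim(ML)^d$ on the tube, and
\[
C_{p,q}(N,L)\gtrsim L^{d/2}M^\gamma T^{1/p}.
\]
The choices $M=L$, $\sqrt{NL}$ and $N$ give the three cases of $\Gamma_{p,q}$.
\end{proof}

\section{Bilinear Estimates with Localized Initial Data}\label{sec data}

We first treat data localized with respect to $H$. This extends the bilinear estimate of \cite{DSZ26}.

\begin{proposition}\label{prop spec}
If $V\ge0$, $f=E_\lambda f$ and $g=E_\mu g$, then
$\norm{e^{-itH}f\,e^{-itH}g}_{L^2_{t,x}}\lesssim C(\lambda,\mu)\norm f_2\norm g_2$.
\end{proposition}

\begin{proof}
Let $\mu\le\lambda$ and $\norm f_2=\norm g_2=1$. Put $u=e^{-itH}f$ and $v=e^{-itH}e^{H/\mu^2}g$. By
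\eqref{inX} and \eqref{hardy}, $\norm v_X\lesssim1$ and $\norm{\nabla v}_{L^\infty_tL^2_x}\lesssim\mu$. Since
$V\ge0$, Trotter's formula gives $|e^{-itH}g|=|e^{-H/\mu^2}v|\le e^{\Delta/\mu^2}|v|$. By Cauchy--Schwarz,
$|e^{-itH}g|^2\lesssim k_\mu*|v|^2$. It therefore suffices to bound
\begin{align*}
I_\mu(u,v)&\le I_\mu(P_{\le\lambda/4}u,v)+\sum_{K\ge\lambda/2}
\big(I_\mu(P_Ku,P_{\le c_0K}v)+I_\mu(P_Ku,P_{>c_0K}v)\big)\\
&\lesssim\mu^{\frac d2}\lambda^{-1}+\sum_{K\ge\lambda/2}
\big(\mu^{\frac{d-1}2}K^{-\frac12}+\mu^{\frac{d-2}2}\cdot\mu K^{-1}\big)\lesssim C(\lambda,\mu).
\end{align*}
For the three terms we used, in order, Lemma~\ref{lem local} with $k_\mu\le\mu^d$, Lemma~\ref{lem I}(b), and
Lemma~\ref{lem I}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm data}]
Let $L\le N$. Write $f,g$ for $P_Nf,P_Lg$, and normalize both in $L^2$. We claim that
\begin{equation}\label{tails}
\norm{E_\lambda f}_2\lesssim\min\{1,\lambda/N\},\qquad\norm{E_\mu g}_2\lesssim\min\{1,(L/\mu)^{d/2}\}.
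\end{equation}
Since $C(\lambda,\mu)\le\lambda^{-1/2}\mu^{(d-1)/2}$ for all $\lambda,\mu$, the theorem then follows by summing
Proposition~\ref{prop spec} over $\lambda$ and $\mu$.

The first bound follows from \eqref{hardy}, because
$\norm{E_\lambda f}_2^2\le\norm f_{\dot H^{-1}}\norm{\nabla E_\lambda f}_2\lesssim N^{-1}\lambda\norm{E_\lambda f}_2$.

For the second, rescale so that $\mu=1$, which preserves the hypotheses on $V$. We may assume $L\le1$. Let
$\chi(x)=\phi(|x|)$. The function $(1-\chi)g$ lies in every $H^k$ and vanishes on the unit ball. So it is in the domain of
$H^d$, and the product rule gives
\[
\norm{E_1g}_2\le\norm{\chi g}_2+\norm{H^d((1-\chi)g)}_2
\lesssim\sum_{j=0}^{2d}\norm{\inner x^{-j}\nabla^{2d-j}g}_2 .
\]
The terms with $j<d$ are $O(L^d)$. For $j\ge d$, use $\inner x^{-j}\in L^2$ and
$\norm{\nabla^{2d-j}g}_\infty\lesssim L^{d/2}$. This proves \eqref{tails}.
\end{proof}

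\begin{remark}\label{rem eta}
Let $V=\inner x^{-\eta}$ with $\eta\ge2$, and put $y=|x|^2$. Then
$|x|^2\partial_{|x|}(|x|V)\le y(1-y)_+(1+y)^{-2}\le\frac18$, so $V$ is a $(1,\frac18)$ potential. On
$\Re z>0$, the function $(1+z)^{-\eta/2}$ is holomorphic and bounded by $|z|^{-1}$. By Cauchy's estimates, its
$j$th derivative at $y$ is $O_j(y^{-1-j})$. The chain rule then gives
$|\partial^\alpha V|\lesssim_\alpha|x|^{-2-|\alpha|}$, uniformly in $\eta$.
\end{remark}

\section{Commutator Estimates}\label{sec comm}

\begin{proof}[Proof of Theorem~\ref{thm comm}]
Let $u=e^{-itH}f$ and $w=u-e^{it\Delta}f$. Then $w\in X$, $w(0)=0$ and $Sw=F:=Vu$. Since
$\M_N(e^{it\Delta}f)\lesssim\norm{P_Nf}_2$, it suffices to prove
\begin{equation}\label{gain}
\M_N(w)\lesssim\inner N^{-1/2}\norm{\inner xF}_{L^2_{t,x}}\lesssim b_N(f).
\end{equation}
Indeed, we then split $e^{-itH}g$ in the same way, expand the product, and apply
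Proposition~\ref{prop bil} to the three remaining terms.

For the second inequality in \eqref{gain}, note that
$\norm{\inner x^{-1}u_\lambda}_{L^2_{t,x}}\lesssim\inner\lambda^{-1/2}\norm{E_\lambda f}_2$. This follows from
\eqref{kato} if $\lambda\le1$, and from Lemma~\ref{lem local}, summed over dyadic $R\ge1$, if $\lambda>1$. By
\eqref{orth},
\[
\norm{\inner xF}_{L^2_{t,x}}\lesssim\norm{\inner x^{-1}u}_{L^2_{t,x}}\lesssim\norm{(1+H)^{-1/4}f}_2\sim\norm f_{H^{-1/2}} .
\]
The last step follows from \eqref{hardy} by duality and interpolation.

For $N\le1$, the first inequality in \eqref{gain} holds because
$\M_N(w)\lesssim\norm w_X\lesssim\norm{|x|F}_{L^2_{t,x}}$. Let $N>1$. For every $z\in X$, Lemma~\ref{lem flux}
with $h(a)=\inner a^{-2}$ gives
\begin{equation}\label{smooth}
\norm{\inner x^{-1}P_{N,e}z}_{L^2_{t,x}}\lesssim N^{-1/2}[P_{N,e}z].
\end{equation}
Put $w_e=P_{N,e}w$. As $w_e(0)=0$, integrating \eqref{mass} over $\R^d$ gives
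$\norm{w_e}_{L^\infty_tL^2_x}^2\le2\norm{w_e\,P_{N,e}F}_{L^1_{t,x}}$. Also,
$\norm{\inner xP_{N,e}F}_2\lesssim\norm{\inner xF}_2$ by Young's inequality and
$\inner x\lesssim\inner{x-y}\inner y$. So \eqref{smooth} yields
\[
[w_e]^2\le3\norm{w_e\,P_{N,e}F}_{L^1_{t,x}}\lesssim N^{-1/2}[w_e]\,\norm{\inner xF}_{L^2_{t,x}},
\]
and we may divide by $[w_e]<\infty$.

The remaining term of $\M_N(w)$ is bounded by duality. Given $G\in C_c^\infty((0,\infty)\times\R^d)$, solve
$Sz=G$ with $z=0$ for large $t$. By \eqref{KT}, $\norm z_X\lesssim\norm G_{L^2_tL^{2_*}_x}$. Integration by
parts, \eqref{smooth} and \eqref{bracket} give
\[
\Big|\int_0^\infty\inner{P_Nw,G}\,dt\Big|=\Big|\int_0^\infty\inner{F,P_Nz}\,dt\Big|
\lesssim N^{-1/2}\norm{\inner xF}_{L^2_{t,x}}\norm G_{L^2_tL^{2_*}_x}.
\]
Negative times are treated in the same way. This bounds $\norm{P_Nw}_{L^2_tL^{2^*}_x}$ and proves \eqref{gain}.
\end{proof}

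\begin{remark}\label{rem comm}
The right side in Theorem~\ref{thm comm} is
$\lesssim C(N,L)(\inner N^{-1/2}+\inner L^{-1/2})\norm f_2\norm g_2$. Adding the free bound gives
\cite[Theorem 1.3]{WY26}, since $C(N,L)\le C(N,L)^{1-2\varepsilon}\min\{N,L\}^{(d-2)\varepsilon}$.

For \cite[Theorem 1.6]{WY26}, replace $f,g$ by $P_Mf,P_Kg$. Then
$b_N(P_Mf)\sim\inner N^{-1/2}\inner M^{-1/2}\norm{P_Mf}_2$. Also
$\norm{P_NP_Mf}_2\lesssim\norm{P_NP_M}_{L^2\to L^2}\norm{P_Mf}_2$, because this operator norm depends only on
$N/M$ and vanishes for all but finitely many ratios. The same holds for $g$, and Proposition~\ref{prop bil} bounds the
free term by $C(N,L)\norm{P_NP_Mf}_2\norm{P_LP_Kg}_2$ up to a constant.
\end{remark}

\end{document}
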